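\documentclass{article}
\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{prob}{Problem}
\newtheorem{lem}{Lemma}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[lem]{Corollary}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\se}{\subseteq}
\newcommand{\sd}{\leftthreetimes}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\ov}{\overline}
\newcommand{\ve}{\varepsilon}
\newcommand{\vf}{\varphi}
\newcommand{\G}{\Gamma}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\ld}{\ldots}
\newcommand{\SL}{{\rm SL}}
\newcommand{\GL}{{\rm GL}}
\newcommand{\SU}{{\rm SU}}
\newcommand{\LL}{{\rm L}}
\newcommand{\UU}{{\rm U}}
\newcommand{\Aut}{{\rm Aut}}
\newcommand{\Out}{{\rm Out}}
\newcommand{\eop}{~$\blacktriangle$\medskip}

\begin{document}

\begin{center}
{\LARGE \bf Recognition of $\LL_n(q)$ and $\UU_n(q)$ by the\\[1mm]
isomorphism type of the prime graph}
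\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\hfill UDC 512.54

\begin{abstract}
Let $n>100$ be odd. We prove that the prime graph of ${\rm PSL}_n(2)$, with the labels of its
vertices erased, determines this group among all finite groups if and only if $2^n-1$ is not a
prime. The group ${\rm PSU}_n(2)$ is so determined if and only if $(2^n+1)/3$ is not a prime,
and ${\rm PSU}_n(2).2$ if and only if $3$ divides $n$. This gives the first infinite families
of groups recognizable by the isomorphism type of the prime graph and the first such groups
that are not simple, thus solving two problems of Chen, Maslova, and Zinov'eva.
\end{abstract}

\section{Introduction}

The {\it prime graph} $\G(G)$ of a finite group $G$ has as vertices the set $\pi(G)$ of prime
divisors of $|G|$, distinct primes $r$ and $s$ being adjacent if $G$ has an element of order
$rs$. Let $h(G)$ be the number of pairwise nonisomorphic finite groups $H$ such that $\G(H)$
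and $\G(G)$ are isomorphic as abstract graphs. If $h(G)=1$ then $G$ is said to be {\it
recognizable by the isomorphism type of its prime graph}. Cameron and Maslova showed that such
a group is almost simple and asked which almost simple groups have this property
\cite[Problem 5]{cm}. We consider the following two questions of Chen, Maslova, and Zinov'eva
\cite[Problems 1 and 2]{cmz}; see also the survey \cite{ma}.

\begin{prob}\label{p1} Does any finite simple group $G$, apart from those already known,
satisfy $h(G)=1$?
\end{prob}

\begin{prob}\label{p2} Can an almost simple group $G$ that is not simple satisfy $h(G)=1$?
\end{prob}

Eighteen groups with $h(G)=1$ are listed in \cite{cmz}. They are $J_4$ \cite{z06}, seven
further sporadic groups \cite{lp}, ${}^2G_2(27)$ and $E_8(2)$ \cite{cm}, and ${}^2E_6(2)$ and
$E_8(q)$ for $q\in\{3,4,5,7,8,9,17\}$ \cite{cmz}. All of them are simple and have disconnected
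prime graphs. Linear and unitary groups over $\FF_2$ have been studied with the labels of the
graph retained: $\LL_{16}(2)$ is determined by its labelled graph \cite{z10}, and the
nonabelian composition factors of groups with the labelled graph of $\LL_n(2)$ or $\UU_n(2)$
are treated in \cite{km}.

We write $\LL_n^+(q)=\LL_n(q)={\rm PSL}_n(q)$ and $\LL_n^-(q)=\UU_n(q)={\rm PSU}_n(q)$, and
identify the signs $\pm$ with $\pm1$. Let $L=\LL_n^\ve(q)$, where $n$ is odd and
$q\in\{2,3\}$, and put $d=\gcd(n,q-\ve)$. If $L=\UU_n(2)$ and $3\mid n$ then $d=3$ and
$\Out(L)$ is the symmetric group of degree $3$. Otherwise, $d=1$ and $|\Out(L)|=2$. Hence, up
to conjugacy, $\Aut(L)$ has a unique subgroup $L.2$ containing $L$ with index $2$. We find
$h(A)$ for all almost simple groups $A$ with such a socle of large dimension.

\begin{thm}\label{main} Let $n>100$ be odd, $q\in\{2,3\}$, $L=\LL_n^\ve(q)$, and
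$L\le A\le\Aut(L)$. If $(q^n-\ve)/(q-\ve)$ is a prime then $h(A)=\infty$. Otherwise,
\begin{enumerate}
\item[$(i)$] $h(A)=1$ if $A=\LL_n(2)$ or $A=\UU_n(2)$;
\item[$(ii)$] $h(A)=1$ if $A=\UU_n(2).2$ and $3\mid n$;
\item[$(iii)$] $h(A)=2$ if $q=3$, the two groups being $L$ and $L.2$;
\item[$(iv)$] $h(A)=\infty$ in the remaining cases.
\end{enumerate}
\end{thm}

The proof shows that a group with the graph of $A$ is an extension of a $q$-group by an almost
simple group with socle $L$. Whether this $q$-group can be nontrivial is decided by the method
that Zavarnitsine \cite{z08} used for element orders in covers. The weights of a restricted
irreducible $\SL_n$-module include those of some exterior power $\wedge^j$ of the natural
module. Therefore a semisimple element fixes a nonzero vector as soon as some $j$ of its
eigenvalues have product $1$. We apply this to elements of prime order acting irreducibly in
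dimension $n-1$ or $n$. For a module of the simple group, $j$ is divisible by $d$, and this is
what produces the examples in $(ii)$.

In other characteristics we need two more results on fixed vectors, Lemmas \ref{singer} and
\ref{cycle}. The use of cocliques to sort the vertices into large and small ones follows
Vasil'ev \cite{v15}.

Theorem \ref{main} answers both problems affirmatively.

\begin{cor}\label{cor} Let $n>100$ and $n\equiv3\pmod 6$. Then $\LL_n(2)$, $\UU_n(2)$, and
$\UU_n(2).2$ are recognizable by the isomorphism types of their prime graphs, and these graphs
are connected. In particular, $h(G)=1$ for infinitely many simple groups $G$ and for infinitely
many almost simple groups $G$ that are not simple.
\end{cor}

We have not tried to lower the bound on $n$, and we make no claim about even $n$ or $q>3$. The
restriction on $q$ ensures that very few vertices lie only in small cocliques, which allows us
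to recover the field from an unlabelled graph.

\section{Preliminaries}

All groups are finite unless they are called algebraic. Modules are finite dimensional over a
finite field or its algebraic closure. An element is {\it fixed-point-free} on a module if it
fixes no nonzero vector. This property is unaffected by extension or restriction of scalars.

We write $r\sim s$ for adjacency. Two vertices are {\it twins} if they are adjacent and have the
same remaining neighbours. The largest size of a coclique of $\G(G)$ is $t(G)$, and the largest
size of a coclique containing $r$ is $t(r,G)$.

Let $R_i(a)$ be the set of primes modulo which the integer $a$ has multiplicative order $i$. By
Zsigmondy's theorem, $R_i(u)\ne\varnothing$ for $u\ge2$ and $i\ge3$ unless $(u,i)=(2,6)$. For
$i\ge3$, the set $R_i(-u)$ equals $R_{2i}(u)$, $R_{i/2}(u)$, or $R_i(u)$ according as $i$ is
odd, $i\equiv2\pmod4$, or $4\mid i$. Thus the only empty sets $R_i(\pm u)$ with $i\ge3$ are
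$R_6(2)$ and $R_3(-2)$.

Let $S$ be a simple classical group over $\FF_u$, where $u=v^f$ and $v$ is a prime. Either
$S=\LL_m^\tau(u)$, in which case we say that $S$ has {\it type} $A$, or $S$ is one of
${\rm PSp}_{2m}(u)$, $\Omega_{2m+1}(u)$ with $u$ odd, and ${\rm P}\Omega_{2m}^\pm(u)$. Denote by
$\widehat S$ the corresponding matrix group $\SL$, $\SU$, ${\rm Sp}$, or $\Omega$. For a prime
$r$ not dividing $u(u^2-1)$, let $e(r)$ be the order modulo $r$ of $\tau u$ in type $A$, and of
$u$ in the other types. Put
$$
\eta(r)=\left\{\begin{array}{ll}
1,&\text{if } r\mid u(u^2-1),\\
e(r),&\text{if } r\nmid u(u^2-1)\text{ and either $S$ has type $A$ or $e(r)$ is odd},\\
e(r)/2,&\text{otherwise}.
\end{array}\right.
$$
Note that $\eta(2)=\eta(3)=1$. All primes with $\eta(r)<m$ lie in $\pi(S)$, and all primes in
$\pi(S)$ have $\eta(r)\le m$. Two consecutive values of $\eta$ arise from at most three values
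of $e$, and from at most two in type $A$.

For $7\le i<m$, we fix a prime $s_i(S)$ whose value of $e$ is $i$ in type $A$ and $2i$ in the
other types. By Zsigmondy's theorem for $v$, we can choose it so that the order of $v$ modulo
$s_i(S)$ is $f$ times that of $u$. Then $\eta(s_i(S))=i$ and $s_i(S)>f$. Every prime divisor of
$|\Out(S)|$ divides $fu(u^2-1)$, so $s_i(S)$ does not divide $|\Out(S)|$.

\begin{lem}\label{adj} $(i)$ If $S$ is a sporadic or exceptional simple group then
$t(S)\le12$. If $S$ is classical then $t(S)\le 3m/4+3$.

In the remaining items, $S$ is classical, $m>60$, and $r,s\in\pi(S)$ are distinct with
$\eta(r)\le\eta(s)$.

$(ii)$ If $\eta(r)+\eta(s)<m$ then $r\sim s$.

$(iii)$ Let $\eta(r)>1$. In type $A$, we have $r\sim s$ if and only if $e(r)+e(s)\le m$ or
$e(r)\mid e(s)$. In the other types, $r\sim s$ if $e(s)/e(r)$ is an odd integer, and the
converse holds when $\eta(r)+\eta(s)>m$.

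$(iv)$ In type $A$, the centralizers in $S$ of elements whose orders lie in $R_m(\tau u)$ and
$R_{m-1}(\tau u)$ are cyclic of the coprime orders
$$
\frac{u^m-\tau^m}{(u-\tau)\gcd(m,u-\tau)}\qquad\text{and}\qquad
\frac{u^{m-1}-\tau^{m-1}}{\gcd(m,u-\tau)},
$$
respectively.
\end{lem}
{\it Proof.} See \cite{vv1,vv2} for $(i)$--$(iii)$, and \cite[Lemma 5$(i)$]{z08} and its proof
for $(iv)$.\eop

Let $L$ be as in Theorem \ref{main} and let $A=L$ or $L.2$. For $n/2<j\le n$, put
$C_j=R_j(\ve q)$. A vertex of $\G(A)$ is {\it large} if it lies in some $C_j$, and {\it small}
otherwise. For a vertex $x$, write $t(x)=t(x,A)$, and let $N(x)$ be the set of those $j$ for
which $C_j$ contains neither $x$ nor a neighbour of $x$.

\begin{lem}\label{graph} $(i)$ In $\G(L)$, we have $N(q)=\{n-1,n\}$. If $\ve q\ne-2$ then
$N(5-q)=\{n\}$. If $q=3$ then $\G(L.2)=\G(L)$. If $q=2$ then $\G(L.2)$ is obtained from $\G(L)$
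by joining $2$ to all vertices of $C_{n-1}$.

$(ii)$ The small vertices are pairwise adjacent, the vertices of each $C_j$ are twins, and no
edge joins distinct sets $C_j$. In particular, the neighbours of a large vertex are pairwise
adjacent. Every vertex satisfies $t(x)=|N(x)|+1\ge2$, and $x$ is large if and only if
$t(x)=(n+1)/2=t(A)$.

$(iii)$ For $3\le i<n/2$, the vertices $x\in R_i(\ve q)$ are twins and satisfy
$$
t(x)=i,\qquad N(x)=\{j\mid n-i<j\le n,\ i\nmid j\}.
$$
The vertices with $t(x)\le3$ form the set $\{2,3\}\cup R_3(\ve q)$, which has two elements if
$\ve q=-2$ and three otherwise. There is exactly one vertex with $t(x)=4$ and exactly one with
$t(x)=5$.

$(iv)$ If $x,y,z$ are distinct, $t(x)>n/3$, and $N(x)\se N(y)\se N(z)$, then two of $x,y,z$ are
twins.
\end{lem}
{\it Proof.} The primes dividing $q(q^2-1)$ are $2$ and $3$. By Lemma \ref{adj}$(ii)$, each of
them is adjacent in $\G(L)$ to all other vertices outside $C_{n-1}\cup C_n$. Lemma
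\ref{adj}$(iv)$ shows that $N(2)$ and $N(3)$ are nonempty and gives the assertions of $(i)$
about $\G(L)$.

All new edges of $\G(L.2)$ contain $2$. An automorphism in $L.2\setminus L$ inverts the
eigenvalues of an element of order $s\in C_n$. These eigenvalues form a set not closed under
inversion, because $\ve q$ has odd order modulo $s$. Thus $2\not\sim s$ in $\G(L.2)$. If $q=2$
then a graph automorphism centralizes a subgroup ${\rm Sp}_{n-1}(2)$ of $L$
\cite[Proposition 4.9.2]{gls}, whose order is divisible by $2^{n-1}-1$. This proves $(i)$.

Items $(ii)$ and $(iii)$ now follow from Lemma \ref{adj}, since $i$ consecutive integers include
exactly one multiple of $i$. For $\ve q=2,-2,3,-3$, the sets $R_3(\ve q)$ are
$\{7\},\varnothing,\{13\},\{7\}$, the sets $R_5(\ve q)$ are $\{31\},\{11\},\{11\},\{61\}$, and
$R_4(\ve q)=\{5\}$.

We prove $(iv)$. If $y$ is large then $N(y)$ has the greatest possible size, so $z$ lies in the
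same set $C_j$ as $y$. If $y$ is small then so is $x$, and $n/3<i\le i'<n/2$ for $i=t(x)$ and
$i'=t(y)$. If $i<i'$ then $2i'\in N(x)\setminus N(y)$ by $(iii)$. Hence $i=i'$, and $x,y$ are
twins.\eop

\begin{lem}\label{vas} Let $G$ be a group with $t(G)>3$ and $t(2,G)\ge2$, and let $K$ be its
solvable radical. Then $S\le\ov G=G/K\le\Aut(S)$ for a nonabelian simple group $S$. Let
$\Sigma$ be the set of prime divisors of $|K|\,|\ov G/S|$. A coclique of $\G(G)$ of size at least
$3$ contains at most one prime from $\Sigma$, and no odd prime nonadjacent to $2$ lies in
$\Sigma$.
\end{lem}
{\it Proof.} See \cite{v05} and \cite[Theorem 1]{vg}.\eop

In this situation, the primes in $\pi(G)\setminus\Sigma$ belong to $\pi(S)$, and two of them are
adjacent in $\G(G)$ if and only if they are adjacent in $\G(S)$.

\begin{lem}\label{hh} Let $r,s,x$ be distinct primes with $s$ odd. Suppose that an element $g$
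of order $s$ acts nontrivially on an $x$-group $P$, and that $P\la g\ra$ acts faithfully on a
module $V$ of characteristic $r$. If $x=2$ and $s$ is a Fermat prime, suppose also that $P$ is
abelian. Then $C_V(g)\ne0$.
\end{lem}
{\it Proof.} See \cite[(36.2)]{as}.\eop

\begin{lem}\label{cover} In the notation of Lemma \ref{vas}, let $r\in\pi(K)$, and let
$s\in\pi(G)\setminus\Sigma$ be an odd prime with $r\not\sim s$. Then some perfect central
extension of $S$ with center of odd order has a nonzero module of characteristic $r$ on which
all its elements of order $s$ are fixed-point-free.
\end{lem}
{\it Proof.} Let $V$ be a chief factor of $G$ inside $K$ that is an $r$-group. The normal
subgroup $C_G(V)$ has order prime to $s$, so it does not cover $S$ and hence lies in $K$. Put
$G^*=G/C_G(V)$ and $K^*=K/C_G(V)$. Then $O_r(K^*)=1$, and every $g\in G^*$ of order $s$ is
fixed-point-free on $V$.

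By Lemma \ref{hh}, $g$ centralizes $Z(O_2(K^*))$. The centralizer of this subgroup is normal in
$G^*$ and not contained in $K^*$, so it covers $S$. If $O_2(K^*)\ne1$ then $2$ is adjacent to
all odd primes of $\pi(S)$, contrary to Lemma \ref{vas}. Thus the Fitting subgroup $F$ of $K^*$
has odd order, and $g$ centralizes $F$ by Lemma \ref{hh}.

It follows that $C_{G^*}(F)$ covers $S$. It meets $K^*$ in $Z(F)$, since $K^*$ is solvable. The
derived subgroup of the preimage of $S$ in $C_{G^*}(F)$ is the required extension, and $V$ is the
required module.\eop

If $S$ is an alternating group of degree at least $8$ then the extension in Lemma \ref{cover} is
$S$ itself. If $S$ is classical with $m>60$ then it is a quotient of $\widehat S$.

\section{Weights and fixed vectors}

We begin with the defining characteristic. Let $\omega_1,\ld,\omega_{n-1}$ be the fundamental
weights of the algebraic group $\SL_n(\ov\FF_p)$, where $p$ is a prime.

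\begin{lem}\label{wt} Let $W$ be the irreducible $\SL_n(\ov\FF_p)$-module with highest weight
$\sum a_i\omega_i$, where $0\le a_i<p$. Let $0\le j<n$ and $j\equiv\sum ia_i\pmod n$. Then every
sum of $j$ distinct weights of the natural module is a weight of $W$.
\end{lem}
{\it Proof.} See \cite[Lemmas 13 and 14]{z08}, which rest on \cite[Proposition 2.3]{sz}.\eop

The next proof uses the grouping of eigenvalues from \cite[Lemma 8]{z08}. Related weight
arguments appear in \cite{gt}.

\begin{lem}\label{def} Let $L=\LL_n^\ve(p)$, where $p$ is a prime and $n\ge5$ is odd, and let
$d=\gcd(n,p-\ve)$. Suppose that either $k=n-1$, or $k=n$ and $d>1$. Then an element of $L$ of
order $s\in R_k(\ve p)$ fixes a nonzero vector in every nonzero $L$-module $W$ of
characteristic $p$.
\end{lem}
{\it Proof.} We may assume that $W$ is irreducible over $\ov\FF_p$. By \cite[Theorem 43]{st}, it
is the restriction to $\SL_n^\ve(p)$ of a module as in Lemma \ref{wt}. A scalar matrix $z$ acts
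on $W$ as $z^j$. The center of $\SL_n^\ve(p)$ has order $d$ and acts trivially, so $d\mid j$.

Lift the given element to $g\in\SL_n^\ve(p)$ of order $s$. Its eigenvalues are
$$
\theta,\ \theta^{\ve p},\ \ld,\ \theta^{(\ve p)^{k-1}}
$$
for some $\theta$ of order $s$, together with $1$ if $k=n-1$. Let $c>1$ divide $k$ and put
$b=(\ve p)^{k/c}$. Then $s$ divides $1+b+\ld+b^{c-1}$. Hence the $k$ displayed eigenvalues
split into $k/c$ sets of the form $\{\zeta,\zeta^b,\ld,\zeta^{b^{c-1}}\}$, each with product $1$.

If $k=n$, take $c=d$. If $k=n-1$, take $c=2$ and use the eigenvalue $1$ when $j$ is odd. In both
cases we find $j$ eigenvalues with product $1$. After conjugating $g$ into the diagonal torus of
the algebraic group, we see from Lemma \ref{wt} that some weight of $W$ takes the value $1$ at
$g$.\eop

We turn to the other characteristics. Stronger results of the following kind are proved in
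\cite{dz}.

\begin{lem}\label{par} Let $S$ be classical with $m>50$, and let $V$ be a nonzero
$\widehat S$-module of characteristic $r\ne v$. Let $s\ne r,v$ be an odd prime.

$(i)$ Suppose that a noncentral element $g$ of order $s$ lies in a proper parabolic subgroup of
$\widehat S$ with unipotent radical $U$. If $v$ is odd, or $U$ is abelian, or $s$ is not a Fermat
prime, then $C_V(g)\ne0$.

$(ii)$ If $3\le\eta(s)\le m-2$ then $C_V(g)\ne0$ for some $g\in\widehat S$ of order $s$.
\end{lem}
{\it Proof.} $(i)$ We may assume that $\widehat S$ acts nontrivially. Then the kernel is central,
and $U\la g\ra$ acts faithfully. The centralizer of $U$ lies in $UZ(\widehat S)$
\cite[Theorem 2.6.5]{gls}, so Lemma \ref{hh} applies.

$(ii)$ The prime $s$ divides the order of the stabilizer of a singular point (of any point if
$S$ is linear) and does not divide $|Z(\widehat S)|$. If $v=2$ then the unipotent radical of this
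stabilizer is abelian unless $S$ is unitary. By $(i)$, it remains to consider a unitary group $S$
and a Fermat prime $s$. In this case $e(s)$ divides $s-1$ and so is even. Put
$l=\lfloor m/2\rfloor$. Then $s$ divides $|\SL_l(u^2)|$. We apply $(i)$ to the subgroup
$\SU_{2l}(u)$ and the stabilizer of a totally isotropic $l$-space, whose radical is abelian.\eop

Irreducible elements lie in no proper parabolic subgroup. For them we use Lusztig series, as is
done for minimal polynomials in \cite{tz}.

\begin{lem}\label{singer} Let $Y=\SL_k^\tau(u)$, where $u\in\{2,3\}$ and $k>60$, and let
$s\in R_k(\tau u)$. Let $r\ne u$ be a prime such that $r\notin R_i(\tau u)$ for every divisor
$i>1$ of $k$. Suppose that all elements of order $s$ are fixed-point-free on a nonzero $Y$-module
$V$ of characteristic $r$. Then $k$ is a prime and $s=(u^k-\tau)/(u-\tau)$.
\end{lem}
{\it Proof.} If $\tau=-$ and $k$ is even then an element of order $s$ stabilizes a totally
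isotropic subspace of dimension $k/2$, contrary to Lemma \ref{par}$(i)$. So $k$ is odd if
$\tau=-$.

Let $X=\GL_k^\tau(u)$ and let $C\le Y$ have order $s$. Then $T=C_X(C)$ is a cyclic maximal torus
of order $u^k-\tau$, and $X=YT$. An element of $T$ whose order is divisible by a prime from
$R_k(\tau u)$ is regular. We may assume that $V$ is irreducible over $\ov\FF_r$. Let $W$ be an
irreducible $X$-module lying over $V$, with Brauer character $\vf$. The restriction of $W$ to $Y$
is a sum of $T$-conjugates of $V$, so $C_W(C)=0$. Consequently,
\begin{equation}\label{zero}
\sum_{z\in C}\vf(az)=0\qquad\text{for every $r'$-element }a\in T.
\end{equation}

On $r$-regular classes, $\vf$ is an integral combination of the ordinary irreducible characters
$\chi$ in its $r$-block $B$. For regular $a\in T$, we have
$\chi(a)=\sum_\theta\la\chi,R_T^\theta\ra\,\theta(a)$, where $\theta$ runs over the linear
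characters of $T$ \cite[(7.6.2)]{dl}. By \cite[Th\'eor\`eme 2.2]{bm}, there is a semisimple
$r'$-element $y$ of the dual group such that every $\chi\in B$ lies in the Lusztig series of an
element with $r'$-part $y$. Comparing eigenvalues, we see that the conjugates of $y$ in the torus
dual to $T$, if there are any, form one orbit under raising to the power $\tau u$. The character
$R_T^\theta$ is unchanged when $\theta$ is replaced by $\theta^{\tau u}$. Therefore
\begin{equation}\label{reg}
\vf(a)=\rho(a)\quad\text{for all regular $r'$-elements }a\in T,\qquad
\text{where }\ \rho=c\sum_{\theta\in\Theta}\theta .
\end{equation}
Here $c\in\ZZ$, and $\Theta$ is the orbit of characters of $T$ corresponding to $y$. If $y$ has no
conjugate in the dual torus, we put $c=0$ and $\Theta=\{1\}$. All members of $\Theta$ have the
same kernel $D$.

Suppose that $C\not\le D$. Then $s$ divides the order of $y$, so $y$ is regular and
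$|\Theta|=k$. Each $\chi\in B$ has the form $\pm R_T^\theta$, where the $r'$-part of $\theta$ lies
in $\Theta$. These characters agree on $r$-regular classes, and so $\vf$ is their common
restriction. Hence $c=\pm1$ and $\vf(1)=|X:T|_{u'}>k$. On the other hand,
$\sum_{z\in C}\rho(z)=0$, so (\ref{zero}) and (\ref{reg}) give $\vf(1)=\rho(1)=\pm k$. This
contradiction shows that $C\le D$. Now (\ref{zero}) and (\ref{reg}) yield
\begin{equation}\label{all}
\vf(a)=-(s-1)\rho(a)\qquad\text{for all $a\in T$ of order prime to }rs.
\end{equation}
In particular, $c\ne0$.

Suppose that $k$ is composite. It has a divisor $i$ with $7<i<k$. Take $a\in T$ of order
$x\in R_i(\tau u)$. Then $x\ne r,s$, and $a$ is a noncentral element of $Y$, so it acts
nontrivially on $W$. By (\ref{all}), we have $a\notin D$, and hence $a$ is fixed-point-free on
$W$. However, $a$ lies in a proper parabolic subgroup. If $\tau=+$ then it stabilizes an
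$i$-space, and the radical is abelian. If $\tau=-$ then the natural module is a unitary space of
dimension $k/i\ge3$ over $\FF_{u^{2i}}$ on which $a$ is a scalar, so $a$ stabilizes a totally
isotropic $i$-space. In this case $x$ is not a Fermat prime, since the odd number $i$ divides
$x-1$. Both cases contradict Lemma \ref{par}$(i)$.

Thus $k$ is a prime. All prime divisors of the order $(u^k-\tau)/(u-\tau)$ of $T_0=T\cap Y$ now
lie in $R_k(\tau u)$. So $T_0$ is an $r'$-group whose nonidentity elements are regular. By
(\ref{zero}) and (\ref{reg}), $\rho$ vanishes on $T_0\setminus C$. Then
$\sum_{a\in T_0}\rho(a)=s\rho(1)\ne0$, whence $T_0\le D$. It follows that $\rho$ is a nonzero
constant on $T_0$, and $T_0=C$.\eop

\begin{lem}\label{cycle} Let $s\ge19$ be a prime and $m\ge s+4$. Then an $s$-cycle $g$ fixes a
nonzero vector in every nonzero module $V$ of odd characteristic for the alternating group of
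degree $m$.
\end{lem}
{\it Proof.} All $s$-cycles are conjugate in the alternating group, so we may induce $V$ and work
with the symmetric group. Fix $l=\lfloor m/2\rfloor\ge(s+3)/2$ disjoint transpositions and
decompose $V$ into their common eigenspaces. The {\it type} of a nonzero eigenspace is the number
of these transpositions that act on it as $-1$. Tensoring with the sign module replaces type $j$
with $l-j$ and does not affect $g$.

Suppose first that no type lies between $3$ and $l-3$. We may assume that some type is at most
$2$. Let $j$ be the largest such type and let $W$ be an eigenspace of type $j$. Let $\Delta$ be
the set of $m-2j$ points fixed by the $j$ transpositions acting on $W$ as $-1$. A transposition
$\sigma$ of $\Delta$ commutes with these $j$ transpositions and with all but at most two of the
others. So $\sigma W$ lies in a sum of eigenspaces of types at most $j+2\le l-3$ on which the same
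$j$ transpositions act as $-1$. By the choice of $j$, the only such eigenspace is $W$. Thus $W$ is
a module for the symmetric group on $\Delta$. One transposition acts on it trivially, and so all
do. Since $|\Delta|\ge s$, the claim follows.

In the remaining case, we may assume that some type $j$ satisfies $3\le j\le l/2$. Put
$M=\lfloor s/4\rfloor$, so that $l-j\ge M+1$. Identify the support of $g$ with $\ZZ/s\ZZ$ so that
$g$ adds $1$, and consider the pairwise disjoint transpositions
$$
\begin{array}{ll}
\text{with sign }+:&(0,1),\ (2,3),\ \ld,\ (2M-2,2M-1),\ (2M+2,2M+4);\\
\text{with sign }-:&(2M,2M+1),\ (-3,-2),\ (2M+3,2M+5).
\end{array}
$$
Let $E$ be the product of the idempotents $(1\pm\sigma)/2$ over these transpositions $\sigma$,
taken with their signs. A suitable translate of an eigenspace of type $j$ shows that $EV\ne0$.

The three transpositions with sign $-$ differ from transpositions with sign $+$ by the shifts
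$2,4,\ld,2M$, by $-3,-5,\ld,-(2M+1)$, and by $1$, respectively. As $2M+1\ge(s-1)/2$, every
$g^i\ne1$ conjugates one of the listed transpositions to one of the opposite sign. Hence
$Eg^iE=0$, and
$$
E(1+g+\ld+g^{s-1})E=E.
$$
So $1+g+\ld+g^{s-1}$ has a nonzero image in $V$, and $g$ fixes this image pointwise.\eop

\section{Proofs of the main results}

We begin with Theorem \ref{main}.

{\it Proof.} $(a)$\ We first settle the cases with $h(A)=\infty$. Let $r\in\pi(A)$. Suppose that
$V$ is a nonzero finite $A$-module of characteristic $r$ on which all elements of prime order
$s\ne r$ with $s\not\sim r$ are fixed-point-free. Then the groups $V^k\sd A$, $k\ge1$, all have the
graph $\G(A)$.

If $3$ divides $|A:L|$ then $A\ge{\rm PGU}_n(2)$. Every maximal torus of ${\rm PGU}_n(2)$ covers
its quotient by $L$, so $3$ is adjacent to all other vertices. We take $r=3$ and $V$ trivial.

If $q=2$, $d=1$, and $A=L.2$ then $N(2)=\{n\}$. We take $r=2$ and the module induced from the
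natural module of $L=\SL_n^\ve(2)$.

Suppose that $s=(q^n-\ve)/(q-\ve)$ is a prime. Then $n$ is a prime, $d=1$, and $C_n=\{s\}$. By
Lemma \ref{adj}, $s$ is the only vertex of $\G(L)$ nonadjacent to $r=5-q$. The group $L$ has a
rational-valued unipotent character of degree $(q^n-q)/(q-\ve)=s-1$. Being faithful and rational,
it restricts to a subgroup of order $s$ as the sum of all nontrivial linear characters. Its
reduction modulo $r$ gives the required module for $A=L$. The group $L.2$ has the same graph as
$L$ if $q=3$, and has just been treated if $q=2$.

$(b)$\ From now on, $(q^n-\ve)/(q-\ve)$ is not a prime. By $(a)$ and Lemma \ref{graph}$(i)$, we
may assume that either $A=L$, or $A=\UU_n(2).2$ and $3\mid n$.

Let $G$ be a group with $\G(G)\cong\G(A)$. We use a fixed isomorphism to transfer to $\G(G)$ the
sets $C_j$, the notions of large and small vertex, and the notation $t(x)$ and $N(x)$. Until the
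last step, a prime always denotes a vertex of $\G(G)$.

By Lemma \ref{graph}$(ii)$, Lemma \ref{vas} applies, and we keep its notation. Since
$t(S)\ge t(G)-1\ge50$, Lemma \ref{adj}$(i)$ shows that $S$ is either alternating of degree greater
than $100$, or classical with $m\ge63$.

Suppose that $S$ is alternating of degree $m$, so that $\Sigma\se\pi(K)\cup\{2\}$. The primes
nonadjacent to $2$ lie in $\pi(S)$ and hence in the interval $(m-4,m]$. Thus $t(2)\le3$.

Let $r\in\pi(K)$ be odd, and consider a coclique of size at least $3$ containing $r$. Its other
members lie outside $\Sigma$. At most one of them is not greater than $m/2$, and the rest lie in
$(m-4,m]$ by Lemmas \ref{cover} and \ref{cycle}. Thus $t(r)\le4$.

Consequently, the vertices with $t(x)>4$ are odd primes outside $\Sigma$, and two of them are
adjacent exactly when their sum is at most $m$. Choose $x_1,x_2$ with $t(x_1)=(n-1)/2$ and
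$t(x_2)=(n-3)/2$, and choose $y_1\in C_{n-1}$ and $y_2\in C_{n-3}$. By Lemma \ref{graph}$(iii)$,
$$
x_1\sim y_1,\qquad x_2\sim y_2,\qquad x_1\not\sim y_2,\qquad x_2\not\sim y_1.
$$
So $x_1+x_2+y_1+y_2$ is both at most $2m$ and greater than $2m$. Hence $S$ is classical, and we
use the notation $m,u,v,f,e,\eta$ for $S$.

$(c)$\ We show that no large vertex lies in $\Sigma$.

Let $x\in\pi(S)$ and $\eta(x)\le3$. The primes of $\pi(S)$ nonadjacent to $x$ have
$\eta\ge m-3$, which leaves at most six values of $e$. A coclique of size at least $3$ has at most
one member outside $\pi(S)$. So $t(x)\le8$, and $x$ is small.

Let $r\in\pi(K)$, and consider a coclique of size at least $3$ containing $r$. Each other member
$s$ lies outside $\Sigma$ and satisfies $\eta(s)\le2$ or $\eta(s)\ge m-1$. This follows from Lemma
\ref{adj}$(ii)$ if $r=v$, and from Lemmas \ref{cover} and \ref{par}$(ii)$ otherwise. There is at
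most one member of the first kind, and there are at most three of the second. So $t(r)\le5$. Thus
$r$ is small, and $|\pi(K)|\le5$ by Lemma \ref{graph}$(iii)$.

Now suppose that $w\in\Sigma$ is large. By the above, $w$ divides $|\ov G/S|$ but not $u(u^2-1)$.
Hence $w\ge5$, and a Sylow $w$-subgroup of $\Out(S)$ is generated by a field automorphism. So
$\ov G$ contains a field automorphism of order $w$. It centralizes a group of the same type as $S$
over the field of order $u^{1/w}$; let $S_0$ be the corresponding simple group.

Consider the primes $s_i(S_0)$ with $m/2<i<m$ and $w\nmid i$. There are more than twenty of them.
Each has the same value of $e$ for $S$ as for $S_0$, so they are pairwise nonadjacent in $\G(S)$.
They exceed $f/w$, and therefore at most six of them, namely those in $\pi(K)\cup\{w\}$, belong to
$\Sigma$. Thus $w$ has two nonadjacent neighbours in $\G(G)$, contrary to Lemma \ref{graph}$(ii)$.

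All large vertices therefore lie in $\pi(S)\setminus\Sigma$ and have $\eta>3$. Let $r$ divide
$|K|\,u(u^2-1)$. Since $r$ is small, every vertex $s$ nonadjacent to $r$ is large. Lemmas
\ref{adj}$(ii)$, \ref{cover}, and \ref{par}$(ii)$ give $\eta(s)\ge m-1$. Hence
\begin{equation}\label{few}
t(r)\le4,\ \text{ and }\ t(r)\le3\ \text{ in type $A$,}\qquad
\text{whenever }\ r\ \text{ divides }\ |K|\,u(u^2-1).
\end{equation}

$(d)$\ We show that $S$ has type $A$. Suppose not. At most four vertices satisfy $t(x)\le4$, and
$2$ and $3$ are among them by (\ref{few}). So at most two of the primes $s_i=s_i(S)$ lie in
$\Sigma$. Put $k=\lfloor m/2\rfloor$. At least three of the five disjoint pairs
$$
\{s_i,\ s_{m-1-i}\},\qquad i=k-1,\ k-3,\ \ld,\ k-9,
$$
do not meet $\Sigma$. Let $I$ be a set of three such indices $i$. Since $m\ge63$, we have
$2i<m<3i$ for $i\in I$. Lemma \ref{adj} now shows that, for $i\in I$ and
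$y\in\pi(S)\setminus\Sigma$ with $y\ne s_i$,
\begin{equation}\label{thr}
y\sim s_i\ \text{ if }\ \eta(y)<m-i,\qquad\quad y\not\sim s_i\ \text{ if }\ \eta(y)>m-i.
\end{equation}

If $j\notin N(s_i)$ then the members of $C_j$ have $\eta\le m-i\le\lceil m/2\rceil+9$. A coclique
of such primes has at most one member with $\eta<m/2$ and at most fifteen others. Therefore
$$
t(s_i)=|N(s_i)|+1\ge\frac{n+1}2-15>\frac n3.
$$

Let $i<i'$ belong to $I$, so that $i'\ge i+2$. By (\ref{thr}), we have $N(s_i)\se N(s_{i'})$.
Moreover, $s_{m-1-i}$ is adjacent to $s_i$ but not to $s_{i'}$, so $s_i$ and $s_{i'}$ are not
twins. This contradicts Lemma \ref{graph}$(iv)$.

$(e)$\ We now have $S=\LL_m^\tau(u)$, and we restrict $u$ and $\pi(K)$.

A prime in $R_3(\tau u)$ is small, and the vertices nonadjacent to it take at most two values of
$e$. So it satisfies $t(x)\le3$, as do the prime divisors of $u(u^2-1)$ by (\ref{few}). There are
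at most three such vertices, and $R_3(\tau u)\ne\varnothing$ unless $\tau u=-2$. Hence $u(u^2-1)$
has no prime divisors other than $2$ and $3$. This means that $u\in\{2,3\}$. In particular,
$\Sigma\se\{2,3\}\cup\pi(K)$.

Let $r\in\pi(K)$ with $r\ne u$, and let $s$ be a vertex nonadjacent to $r$. By $(c)$, we have
$s\notin\Sigma$ and $e(s)\in\{m-1,m\}$. By Lemma \ref{adj}$(iv)$, $r$ lies in no $R_i(\tau u)$ with
$i>1$ dividing $e(s)$. Applying Lemma \ref{cover}, and then Lemma \ref{singer} to the subgroup
$\SL_{e(s)}^\tau(u)$ of $\widehat S$, we find that
\begin{equation}\label{iso}
e(s)\in\{m-1,m\}\ \text{ is a prime}\qquad\text{and}\qquad s=\frac{u^{e(s)}-\tau}{u-\tau}.
\end{equation}
In particular, $s$ is unique and $t(r)=2$.

Let $\delta$ be the number of primes in $\pi(K)$ outside $\{2,3\}\cup R_3(\tau u)$. By (\ref{few})
and Lemma \ref{graph}$(iii)$, we have $\delta\le1$, and equality forces $\tau u=-2\ne\ve q$.

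Let $x\in\pi(S)\setminus\Sigma$ with $\eta(x)\ge4$. By Lemma \ref{adj}, $t(S)=\lceil m/2\rceil$ and
$t(x,S)=\min\{e(x),\lceil m/2\rceil\}$. These values are attained on cocliques all of whose
members, other than $x$, have $e>m/2$. Deleting the primes of $\Sigma$ from such a coclique leaves
a coclique of $\G(G)$. Conversely, $t(G)$ and $t(x)$ are attained on cocliques all of whose
members, other than $x$, are large and hence lie in $\pi(S)$. Thus
\begin{equation}\label{cmp}
\lceil m/2\rceil-\delta\le\frac{n+1}2\le\lceil m/2\rceil,\qquad
t(x,S)-\delta\le t(x)\le t(x,S).
\end{equation}

Suppose that $\delta=1$, and let $r$ be the prime it counts. Then $S=\UU_m(2)$, $A=L$, and the
vertices with $t(x)\le3$ are $2$, $3$, and $r$. Since $t(r)=2$, Lemma \ref{graph}$(i),(iii)$ shows
that $N(r)=\{n\}$, that $t(2)=t(3)=3$, and that one of $N(2)$, $N(3)$ equals $\{n-1,n\}$.

As $t(3)=3$, the prime $3$ is nonadjacent to a prime in $R_{m-1}(-2)$, and so $3\mid m$ by Lemma
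\ref{adj}$(iv)$. Now (\ref{iso}) implies that $m-1$ is a prime, $6\mid m$, and $C_n=R_{m-1}(-2)$.
Consequently, $C_{n-1}\se R_m(-2)$.

Choose $x\notin\Sigma$ with $e(x)\in\{m/3,m/6\}$. This small vertex is adjacent to the vertices of
$C_{n-1}$, so $t(x)$ divides $n-1$ by Lemma \ref{graph}$(iii)$. By (\ref{cmp}), we have
$n-1\in\{m-2,m-4\}$ and $t(x)\in\{e(x),e(x)-1\}$. The latter shows that $t(x)$ divides one of $m$,
$m-3$, $m-6$. It follows that $t(x)\le4$, whereas $t(x)\ge m/6-1>4$. Hence $\delta=0$.

$(f)$\ We show that $S=L$. Since $\delta=0$, we have $\pi(G)=\pi(S)$, and (\ref{cmp}) gives
$m\in\{n,n+1\}$.

Suppose that $m=n+1$. Take primes $x,y,z$ whose values of $e$ are $m/2$, $m$, and $m/2-1$,
respectively. By (\ref{cmp}), $x$ and $y$ are large. They are adjacent and hence are twins. But
$z\sim x$ and $z\not\sim y$. So $m=n$.

We now count the vertices with a given value of $t(x)$. By (\ref{cmp}) and Lemma
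\ref{graph}$(iii)$,
$$
|R_i(\tau u)|=|R_i(\ve q)|\qquad\text{for }\ 3\le i<n/2.
$$
Among the integers $a=\pm2,\pm3$, only $-2$ has $R_3(a)=\varnothing$, and only $2$ has
$R_6(a)=\varnothing$. Also, $R_9(3)=\{757\}$ and $R_9(-3)=\{19,37\}$. Therefore $\tau u=\ve q$.

$(g)$\ It remains to determine $K$ and $\ov G$. Neither $n-1$ nor $(q^n-\ve)/(q-\ve)$ is a prime,
so (\ref{iso}) cannot hold. Hence $K$ is a $q$-group. No vertex of $\G(G)$ is adjacent to all the
others, so, as we saw in $(a)$, $3$ does not divide $|\ov G:L|$. Thus $\ov G$ is $L$ or $L.2$.

If $K\ne1$ then a chief factor of $G$ of the form $K/N$ is a nonzero $L$-module of characteristic
$q$. By Lemma \ref{def}, the prime $q$ is then adjacent in $\G(G)$ to all primes in
$R_{n-1}(\ve q)$, and also to all primes in $R_n(\ve q)$ if $d=3$.

Let $A=L$. The graph $\G(L)$ is a subgraph of $\G(G)$ with the same numbers of vertices and edges,
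so these labelled graphs coincide. In $\G(L)$, the prime $q$ has no neighbour in $R_{n-1}(\ve q)$.
Hence $K=1$. By Lemma \ref{graph}$(i)$, we obtain $G\cong L$ if $q=2$, while for $q=3$ exactly the
two groups $L$ and $L.2$ occur.

Finally, let $A=\UU_n(2).2$ with $3\mid n$, so that $d=3$. If $K\ne1$ then $2$ is adjacent to all
other vertices, which is impossible. So $G$ is $L$ or $L.2$. Since $\G(L)$ has fewer edges than
$\G(A)$, we conclude that $G\cong A$.\eop

To deduce Corollary \ref{cor}, observe that $2^n-1$ and $(2^n+1)/3$ are composite when $n>100$ is
odd and divisible by $3$. So Theorem \ref{main}$(i),(ii)$ applies. The graphs are connected
because the small vertices form a clique and every $C_j$ has a small neighbour: the prime $2$ for
$j\le n-2$, a prime in $R_{(n-1)/2}(2\ve)$ for $j=n-1$, and a prime in $R_{n/3}(2\ve)$ for $j=n$.

\begin{thebibliography}{100}

\bibitem{cm} P. J. Cameron, N. V. Maslova, Criterion of unrecognizability of a finite group by
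its Gruenberg--Kegel graph, {\em J. Algebra}, {\bf 607} (2022), 186--213.

\bibitem{cmz} M. Chen, N. V. Maslova, M. R. Zinov'eva, On characterization of groups by
isomorphism type of Gruenberg--Kegel graph, arXiv:2504.14703.

\bibitem{ma} N. V. Maslova, On arithmetical properties and arithmetical characterizations of
finite groups, arXiv:2401.04633.

\bibitem{z06} A. V. Zavarnitsine, Recognition of finite groups by the prime graph, {\em Algebra
and Logic}, {\bf 45} (2006), 220--231.

\bibitem{lp} M. Lee, T. Popiel, Recognisability of the sporadic groups by the isomorphism types
of their prime graphs, arXiv:2310.10113.

\bibitem{z10} A. V. Zavarnitsine, Uniqueness of the prime graph of $\LL_{16}(2)$, {\em Sib.
\`Elektron. Mat. Izv.}, {\bf 7} (2010), 119--121.

\bibitem{km} B. Khosravi, H. Moradi, Quasirecognition by prime graph of finite simple groups
$\LL_n(2)$ and $\UU_n(2)$, {\em Acta Math. Hungar.}, {\bf 132} (2011), 140--153.

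\bibitem{z08} A. V. Zavarnitsine, Properties of element orders in covers for $\LL_n(q)$ and
$\UU_n(q)$, {\em Sib. Math. J.}, {\bf 49} (2008), 246--256. Lemma numbers refer to the arXiv
version.

\bibitem{v15} A. V. Vasil'ev, On finite groups isospectral to simple classical groups, {\em J.
Algebra}, {\bf 423} (2015), 318--374.

\bibitem{vv1} A. V. Vasil'ev, E. P. Vdovin, An adjacency criterion for the prime graph of a
finite simple group, {\em Algebra and Logic}, {\bf 44} (2005), 381--406.

\bibitem{vv2} A. V. Vasil'ev, E. P. Vdovin, Cocliques of maximal size in the prime graph of a
finite simple group, {\em Algebra and Logic}, {\bf 50} (2011), 291--322.

\bibitem{gls} D. Gorenstein, R. Lyons, R. Solomon, The classification of the finite simple
groups, Number 3, American Mathematical Society, Providence, RI, 1998.

\bibitem{v05} A. V. Vasil'ev, On connection between the structure of a finite group and the
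properties of its prime graph, {\em Sib. Math. J.}, {\bf 46} (2005), 396--404.

\bibitem{vg} A. V. Vasil'ev, I. B. Gorshkov, On recognition of finite simple groups with
connected prime graph, {\em Sib. Math. J.}, {\bf 50} (2009), 233--238.

\bibitem{as} M. Aschbacher, Finite group theory, second edition, Cambridge University Press,
2000.

\bibitem{sz} I. D. Suprunenko, A. E. Zalesskii, Fixed vectors for elements in modules for
algebraic groups, {\em Internat. J. Algebra Comput.}, {\bf 17} (2007), 1249--1261.

\bibitem{gt} R. M. Guralnick, P. H. Tiep, Finite simple unisingular groups of Lie type, {\em J.
Group Theory}, {\bf 6} (2003), 271--310.

\bibitem{st} R. Steinberg, Lectures on Chevalley groups, Yale University, 1968.

\bibitem{dz} L. Di Martino, A. E. Zalesskii, Minimum polynomials and lower bounds for eigenvalue
multiplicities of prime-power order elements in representations of classical groups, {\em J.
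Algebra}, {\bf 243} (2001), 228--263.

\bibitem{tz} P. H. Tiep, A. E. Zalesskii, Hall--Higman-type theorems for semisimple elements of
finite classical groups, {\em Proc. London Math. Soc.} (3), {\bf 97} (2008), 623--668.

\bibitem{dl} P. Deligne, G. Lusztig, Representations of reductive groups over finite fields,
{\em Ann. of Math.} (2), {\bf 103} (1976), 103--161.

\bibitem{bm} M. Brou\'e, J. Michel, Blocs et s\'eries de Lusztig dans un groupe r\'eductif fini,
{\em J. Reine Angew. Math.}, {\bf 395} (1989), 56--67.

\end{thebibliography}
\end{document}
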